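\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\G}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
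\newcommand{\PP}{\mathcal{P}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\tensor}{\otimes}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title[Vector Bundles at the Primes 2 and 3]{Vector Bundles on the Moduli Stack of Elliptic Curves at the Primes 2 and 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the representation type of the category of vector bundles on the moduli stack of elliptic curves over every regular local ring $R$ in which $6$ is not invertible. It is finite if $R$ is a field of characteristic $3$ or a discrete valuation ring with uniformizer $3$, tame if $R$ is a discrete valuation ring in which $3$ has valuation $2$, and wild otherwise. In the finite and tame cases we classify all vector bundles. Over a principal ideal domain of characteristic zero, we show that the bundles on which $[-1]$ acts trivially are classified, up to adding line bundles, by pairs consisting of a finitely generated $R/1728$-module and a submodule.
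\end{abstract}
\maketitle

\section{Introduction and Statement of Results}

For a commutative ring $R$, let $\MM_R$ be the stack of smooth elliptic curves over $R$-schemes and $\omega$ its Hodge bundle. If $R$ is a regular local ring, the line bundles on $\MM_R$ are the twelve powers $\omega^i$, $i\in\Z/12$, by \cite{FO10}. For bundles of higher rank, our starting point is the following result of Meier.

\begin{thm}[\cite{Mei15}]\label{Meier}\leavevmode
\begin{enumerate}
\item If $R$ is a field or a discrete valuation ring in which $6$ is invertible, all vector bundles on $\MM_R$ split into line bundles.
\item On $\MM_{\Z_{(3)}}$, an iterated extension of line bundles is a sum of twists of $\OO$, $E_\alpha$ and $f_*f^*\OO$ by powers of $\omega$.
\item On $\MM_{\Z_{(2)}}$, the ranks of the indecomposable vector bundles are unbounded.
\end{enumerate}
\end{thm}

In (2), $E_\alpha$ is the non-split extension of $\omega^{-2}$ by $\OO$, and $f\colon\MM_0(2)\to\MM$ is the cover of degree $3$ given by a point of order $2$. Meier asks whether every bundle over $\Z_{(3)}$ is an iterated extension of line bundles. We will decide, for every regular local ring in which $6$ is not invertible, whether the vector bundles on $\MM_R$ can be classified, and we classify them whenever this is possible.

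\begin{defi}
The automorphism $[-1]$ of the universal elliptic curve acts on every quasi-coherent sheaf on $\MM_R$. The sheaf is \emph{even} if this action is trivial. A \emph{pair} $(N'\subset N)$ over a ring $\Lambda$ is a finitely generated $\Lambda$-module $N$ with a submodule $N'$. Morphisms of pairs are linear maps respecting the submodules.
\end{defi}

If $2$ is invertible, every vector bundle is canonically of the form $\EE_+\oplus(\EE_-\tensor\omega)$ with $\EE_\pm$ even, so the even bundles determine all others. Using the modular forms $c_4$, $c_6$ and $\Delta$, we attach to an even bundle $\EE$ the pair $\Psi(\EE)=(N'\subset N)$ with
\[
N=\frac{H^0(\EE\tensor\omega^8)}{c_4^2H^0(\EE)+c_6H^0(\EE\tensor\omega^2)},\qquad N'=\text{image of }c_4H^0(\EE\tensor\omega^4).
\]
The relation $c_4^3-c_6^2=1728\Delta$ shows that $N$ is killed by $1728$. Our first theorem says that $\Psi$ forgets only four line bundles.

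\begin{thmA}
Let $R$ be a principal ideal domain of characteristic zero.
\begin{enumerate}
\item The functor $\Psi$ from even vector bundles on $\MM_R$ to pairs over $R/1728$ is full and essentially surjective. Two even bundles have isomorphic pairs if and only if they become isomorphic after adding to each of them copies of $\OO$, $\omega^2$, $\omega^6$ and $\omega^{10}$.
\item Let $R$ be a discrete valuation ring in which $6$ is not invertible. Then every even bundle is a sum of indecomposable ones, uniquely up to order and isomorphism. The indecomposable even bundles are these four line bundles and exactly one further bundle for each indecomposable pair $(N'\subset N)$. Its rank is $\mu(N')+\mu(N/N')+\nu(N)$.
\end{enumerate}
\end{thmA}

Here $\mu$ is the minimal number of generators, and $\nu(N)$ counts the non-free summands in a decomposition of $N$ into cyclic $R/1728$-modules. For $R=\Z$, the theorem classifies the even bundles, up to adding line bundles, by subgroups of finite abelian groups of exponent dividing $1728$.

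Fields of characteristic $3$ require a different argument.

\begin{thmB}
Let $k$ be a field of characteristic $3$. There are exactly $36$ indecomposable vector bundles on $\MM_k$, twelve of each of the ranks $1$, $2$ and $3$. Every vector bundle is a sum of these, uniquely up to order and isomorphism.
\end{thmB}

To express that no classification exists, we use a notion of wildness that makes sense in mixed characteristic. It is modelled on the controlled wildness of \cite{RS06}.

\begin{defi}\label{wild}
Let $k$ be a field and $\Ac$ an additive category whose objects have a size, such as a rank or a length. We call $\Ac$ \emph{wild} if there are a constant $c$ and a full additive functor $\Theta$ from a full subcategory of $\Ac$ to the finite-dimensional $k\langle X,Y\rangle$-modules with the following property: every such module $V$ is isomorphic to $\Theta(E)$ for some $E$ of size at most $c\dim V$.
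\end{defi}

Suppose the vector bundles on $\MM_R$ are wild. Then every finite-dimensional $k$-algebra is a quotient of the endomorphism ring of a vector bundle. Moreover, if $V=\Theta(E)$ is indecomposable, then in a decomposition of $E$ into indecomposables exactly one projector survives $\Theta$. The corresponding summand has rank at most $c\dim V$ and determines $V$.

\begin{thmC}
Let $R$ be a regular local ring with residue field $k$ in which $6$ is not invertible.
\begin{enumerate}
\item \emph{Finite type.} If $R$ is a field of characteristic $3$, there are $36$ indecomposable vector bundles on $\MM_R$. If $R$ is a discrete valuation ring with uniformizer $3$, there are $28$, namely $\omega^i$ and $E_\alpha\tensor\omega^i$ for $i\in\Z/12$ and $f_*f^*\OO\tensor\omega^i$ for $i\in\Z/4$.
\item \emph{Tame type.} If $R$ is a discrete valuation ring in which $3$ has valuation $2$, there are infinitely many indecomposable even bundles. They correspond bijectively, preserving ranks, to the indecomposable vector bundles with slopes in $[0,1)$ on the weighted projective line of type $(2,3,6)$ over $k$. If $k$ is algebraically closed, they are indexed by the quadruples
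\[
a/b\in\Q\cap[0,1),\qquad \lambda\in\mathbb{P}^1(k),\qquad i\in\Z/p_\lambda,\qquad \ell\geq1 .
\]
Here $a/b$ is in lowest terms, and $p_\lambda$ is $2$, $3$, $6$ at three points and $1$ elsewhere. The rank is $6b\ell/p_\lambda$.
\item \emph{Wild type.} In all other cases the vector bundles on $\MM_R$ are wild. So are the vector bundles on $\MM_\Z$.
\end{enumerate}
The description of the even bundles in \emph{(2)} also holds if $R$ is a discrete valuation ring with uniformizer $2$.
\end{thmC}

Slopes are normalized so that an ordinary rational point has degree $6$. For arbitrary $k$, the pairs belonging to the bundles in (2) correspond to the indecomposable pairs over $k[T]/T^6$, which are listed in \cite{RS08}. Over $\Z_{(2)}$ the even bundles are thus tame, while the category of all bundles is wild.

We also obtain the answer to Meier's question for all discrete valuation rings of characteristic zero.

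\begin{corD}
Let $R$ be a discrete valuation ring of characteristic zero. All vector bundles on $\MM_R$ are iterated extensions of line bundles if and only if $2$ is invertible and $3$ has valuation at most $1$.
\end{corD}

The classification of pairs goes back to Birkhoff \cite{Bir35}. For $\Z/p^n$ it is finite if $n\leq5$ \cite{RW99} and wild if $n\geq7$ \cite{RS06}. Ringel and Schmidmeier \cite{RS08} treated $k[T]/T^6$, and Schlegel \cite{Sch26} recently reduced $\Z/p^6$ to this case. We claim no novelty for that reduction. The appendix proves it in the geometric, rank-preserving form that Theorem C uses, following Kahn's method for elliptic singularities \cite{Kah89}.

The closest relative of Theorem A is a theorem of Kussin, Lenzing and Meltzer \cite{KLM13}. It identifies graded pairs over $k[T]/T^n$ with vector bundles on the weighted projective line of type $(2,3,n)$ modulo four orbits of line bundles. Our proof uses Kn\"orrer's description of modules over a double cover \cite{Kno87}, and the relation between multi-fold matrix factorizations and monomorphisms (see \cite{SZ24,FS25}). The proof of Theorem B is guided by the rejection lemma of Drozd and Kirichenko \cite{DK72} and the theory of B\"ackstr\"om orders \cite{RR79}.

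Our proofs of wildness cover all noetherian local rings of residue characteristic $2$, and those of residue characteristic $3$ for which $R/3$ has positive depth. We do not settle the remaining singular rings.

\begin{question}
Are the vector bundles on $\MM_R$ wild for every non-regular noetherian local ring $R$ of residue characteristic $3$?
\end{question}

The article is organized as follows. Section \ref{basics} translates even bundles into graded modules, and Section \ref{even} classifies these modules, which proves Theorem A. Section \ref{char3} proves Theorem B. Section \ref{wildsec} constructs the wild families. In Section \ref{final} we assemble Theorem C and Corollary D. The appendix relates pairs to weighted projective lines.

\section{Basics About Even Vector Bundles}\label{basics}

In this section and the next, $R$ is a principal ideal domain and $d\in R$ is nonzero. We need $d=1728$, but the appendix uses other values. Set
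\[
A=R[x,y]/(y^2-x^3+d),
\]
graded by $\Z/6$ with $|x|=2$ and $|y|=3$. Then $A_0=R[j]$ with $j=x^3$, and $A$ is free over $R[j]$. Let $\CC(R,d)$ be the category of finitely generated graded $A$-modules that are projective over $R[j]$. The closed set $Z=V(j,d)\subset\Spec R[j]$ consists of finitely many points of codimension two.

We will use two standard facts. On a regular scheme or Deligne--Mumford stack of dimension at most two, removing points of codimension two does not change the category of vector bundles. A finite module over one of the regular rings $R[x]$ and $R[y]$ is projective if it is projective over $R[j]$, by the Auslander--Buchsbaum formula.

\begin{lemma}\label{punctured}
Restriction is an equivalence from $\CC(R,d)$ to the category of coherent graded $A$-modules over $\Spec R[j]\setminus Z$ that are locally free over $A$.
\end{lemma}
\begin{proof}
By the first fact, it suffices to show that away from $Z$ a coherent graded $A$-module $M$ is locally free over $A$ if and only if it is locally free over $R[j]$. One implication is clear.

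For the other, note that the complement of $Z$ is covered by the loci where $j$ and where $j-d$ is invertible. On the first, $x$ is a unit and $M=A\tensor_{R[y]}(M_0\oplus M_3)$. On the second, $y$ is a unit and $M=A\tensor_{R[x]}(M_0\oplus M_2\oplus M_4)$. Now apply the second fact.
\end{proof}

\begin{prop}\label{modules}
If $R$ has characteristic zero, the functor
\[
\Gamma_*(\EE)=\bigoplus_{i\in\Z/6}H^0(\MM_R;\EE\tensor\omega^{2i})
\]
is an equivalence from even vector bundles to $\CC(R,1728)$. Here $x$ and $y$ act by $c_4$ and $c_6$, and multiplication by $\Delta$ identifies the degrees $i$ and $i+6$.
\end{prop}
\begin{proof}
The stack $\MM_R$ is regular of dimension at most two and quasi-finite over $\Spec R[j]$. So we may remove the preimage of $Z$; evenness can be checked on a dense open substack. By Lemma \ref{punctured} it remains to prove that $\Gamma_*$ is an equivalence onto the locally free graded modules over $\Spec R[j]\setminus Z$. This is a local statement, and we check it on two open sets that cover.

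Where $1728$ is invertible, $\MM_R$ is the quotient of $\Spec R[\frac16][c_4,c_6,\Delta^{-1}]$ by $\G_m$, and $[-1]$ acts through $-1\in\G_m$. Even bundles are therefore graded projective modules concentrated in even weights, and $\Gamma_*$ just sets $\Delta=1$.

Over $U=\Spec R[j,(j(j-1728))^{-1}]$, the stack $\MM_R$ is the classifying stack of the constant group generated by $[-1]$ (see \cite[Lemma 3.2]{Shi19}). So even bundles are the same as bundles on $U$. The section $c_6/c_4$ trivializes $\omega^2$, and correspondingly $y/x$ is a unit of degree one in $A$. Hence locally free graded $A$-modules are also the same as bundles on $U$, compatibly with $\Gamma_*$.
\end{proof}

\section{Classification of Even Vector Bundles}\label{even}

We will pass from $\CC(R,d)$ to pairs in two steps. In each step we forget a surjection from a free module.

Put $\bar A=R[x]/(x^3-d)$. A \emph{lattice} is a graded $\bar A$-module $Q=Q_0\oplus Q_2\oplus Q_4$ that is free of finite rank over $R$. For $M\in\CC(R,d)$ write
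\[
P=M_0\oplus M_2\oplus M_4,\qquad Q=P/y(M_1\oplus M_3\oplus M_5).
\]

\begin{prop}\label{step1}
The functor $M\mapsto(P\to Q)$ is an equivalence from $\CC(R,d)$ to the category of surjections from a graded free $R[x]$-module of finite rank, concentrated in even degrees, onto a lattice. The rank of $M$ over $A$ is the rank of $P$ over $R[x]$.
\end{prop}
\begin{proof}
The even and odd parts of $M$ are projective over $R[x]$. In particular $P/xP$ is free over $R$, so that
\[
jM_0\subset x^2M_2\subset xM_4\subset M_0
\]
defines a flag of direct summands in $M_0/jM_0$. By Seshadri's theorem \cite{Ses58}, finitely generated projective $R[j]$-modules are free. After a constant change of basis, $M_0$ thus has a basis adapted to the flag. Divide the basis vectors in the first step of the flag by $x^2$ and those in the second step by $x$. Together with the remaining ones, they form a homogeneous $R[x]$-basis of $P$.

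The module $Q$ is killed by $y^2=x^3-d$. Since $y$ is injective on $M$, it has projective dimension at most one over $R[x]$. Its $R$-torsion is supported at maximal ideals of height two, and hence vanishes by the Auslander--Buchsbaum formula. So $Q$ is a lattice.

Conversely, a lattice $Q$ has the free resolution $0\to R[x]\tensor_RQ\to R[x]\tensor_RQ\to Q\to0$. The kernel $K$ of a surjection $P\to Q$ is therefore projective over $R[x]$. Shift $K$ by $3$, and let $y$ act on $P\oplus K$ by the inclusion $K\to P$ and by $x^3-d\colon P\to K$. This gives the inverse functor.
\end{proof}

To a lattice $Q$ we attach $F=Q_4$ and the pair $N'=xQ_2/x^2Q_0\subset N=Q_4/x^2Q_0$. We denote the resulting functor on $\CC(R,d)$ by $\Psi$. Under Proposition \ref{modules} it is the functor from the introduction.

\begin{lemma}\label{step2}
Lattices are equivalent to pairs $(N'\subset N)$ over $R/d$ together with a surjection $F\to N$ from a free $R$-module of finite rank.
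\end{lemma}
\begin{proof}
Since $x^3=d$, the element $x$ is injective on a lattice and $dN=0$. The inverse functor takes $Q_4=F$, and for $Q_2$ and $Q_0$ the preimages of $N'$ and $0$. The element $x$ acts by the inclusions $Q_0\subset Q_2\subset Q_4$ and by $d\colon Q_4\to Q_0$.
\end{proof}

The shifts $A(1)$, $A(3)$, $A(5)$ correspond to the three graded free modules $P$ of rank one, with $Q=0$. The module $A$ has $Q=\bar A$, which corresponds to $F=R$ and $N=0$. We call these four modules \emph{trivial}. For $d=1728$ they belong to $\omega^2$, $\omega^6$, $\omega^{10}$ and $\OO$.

\begin{prop}\label{stable}
The functor $\Psi$ from $\CC(R,d)$ to pairs over $R/d$ is full and essentially surjective. We have $\Psi(M)\cong\Psi(M')$ if and only if $M$ and $M'$ become isomorphic after adding trivial modules to both.
\end{prop}
\begin{proof}
Surjections from free modules exist, and morphisms lift along them. This gives the first claim.

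For the second, recall Schanuel's argument: if $p\colon F\to N$ and $p'\colon F'\to N$ are surjections from projective modules, then $(p,0)$ and $(0,p')$ differ by an automorphism of $F\oplus F'$. Suppose $\Psi(M)\cong\Psi(M')$. By Lemma \ref{step2}, we can add copies of $A$ to $M$ and $M'$ so that their lattices become isomorphic. By Proposition \ref{step1}, we can then add copies of $A(1)$, $A(3)$, $A(5)$ so that the modules become isomorphic. The converse holds because $\Psi$ kills the trivial modules.
\end{proof}

For the rest of this section, $R$ is a discrete valuation ring with uniformizer $\pi$, and $d$ is not a unit. Then $\bar A$ is local, with homogeneous maximal ideal $\n=(\pi,x)$. The following lemma allows us to cancel the trivial modules.

\begin{lemma}\label{transitive}
Any two graded surjections from a graded free $R[x]$-module $P$ of finite rank onto a lattice $Q$ differ by a graded automorphism of $P$.
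\end{lemma}
\begin{proof}
Put $\bar P=P/(x^3-d)P$, and fix a minimal homogeneous generating set of $Q$. By Nakayama's lemma, for each of the two surjections $\bar P$ has a homogeneous basis whose first members map to these generators and whose other members map to zero. So the surjections differ by a graded automorphism $g$ of $\bar P$.

Write $g$ as a matrix in a homogeneous basis of $P$. The ring $\bar A$ is local, and its homogeneous units are the elements of $R^\times$. Gaussian elimination therefore writes $g$ as a product of homogeneous elementary matrices and a diagonal matrix with entries in $R^\times$. Each factor lifts to a graded automorphism of $P$.
\end{proof}

\begin{thm}\label{monoid}
Every object of $\CC(R,d)$ is a sum of indecomposable objects, uniquely up to order and isomorphism. The indecomposables are the four trivial modules and exactly one module for each indecomposable pair $(N'\subset N)$ over $R/d$. The latter has rank $\mu(N')+\mu(N/N')+\nu(N)$.
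\end{thm}
\begin{proof}
As $R$ is local, a surjection $F\to N$ is determined up to an automorphism of $F$ by the rank of $F$. So $Q$ is determined by $\Psi(M)$ and $\rk F$. By Lemma \ref{transitive}, $M$ is determined by $Q$ and the ranks of the three components of $P/xP$. Thus $M$ is determined by the pair $\Psi(M)$ and the four numbers
\[
\rk F-\mu(N),\qquad \rk_R(P/xP)_i-\dim(Q/\n Q)_i\quad(i=0,2,4).
\]
These invariants are additive. The four numbers can take arbitrary values in $\N$, independently of the pair, and the trivial modules give the standard basis of $\N^4$.

Hence the monoid of isomorphism classes in $\CC(R,d)$ is the product of $\N^4$ and the monoid of isomorphism classes of pairs. The latter is free by the Krull--Remak--Schmidt theorem, since $R/d$ is artinian. This proves the first two claims.

If all four numbers vanish, the rank of $M$ is $\dim Q/\n Q$. The components of $Q/xQ$ are $N/N'$, $N'$ and $\ker(F/dF\to N)$. As $F\to N$ is minimal, the last of these needs exactly $\nu(N)$ generators.
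\end{proof}

\begin{cor}\label{local}
Two objects of $\CC(R,d)$ are isomorphic if their localizations at the maximal ideal $s=(\pi,j)$ of $R[j]$ are isomorphic.
\end{cor}
\begin{proof}
The modules $Q$ and $P/xP$ are killed by $j-d$ and by $j$, respectively. So they do not change under localization at $s$, and they determine $M$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Combine Proposition \ref{modules} with Proposition \ref{stable} and Theorem \ref{monoid}.
\end{proof}

\section{Vector Bundles in Characteristic 3}\label{char3}

In this section $k$ is a field of characteristic $3$. We will split off the twists of $f_*f^*\OO$ and reduce the remaining bundles to the three subspace problem.

\subsection{Invariants and Traces}
We use the $S_3$-torsor $\MM(2)_k\to\MM_k$ of level $2$ structures, as in \cite[Section 4.3]{Mei15}. The equation $y^2=(x-e_1)(x-e_2)(x-e_3)$ presents $\MM(2)_k$ as $[\Spec B/\G_m]$. Here $B$ is generated by the differences of the $e_i$, which have degree $2$, and by $\Delta^{-1}$. The group $S_3$ permutes the $e_i$.

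In characteristic $3$ the elements $h=e_1+e_2+e_3$ and $w=e_1-e_2$ form a basis of the span of the differences. We obtain
\[
B=k[h,w,D^{-1}],\qquad D=w^3-h^2w,\qquad\Delta=D^2 .
\]
The generators $\sigma=(123)$ and $\tau=(12)$ fix $h$ and act by $\sigma w=w-h$ and $\tau w=-w$. The ring $B$ is free on $1,w,w^2$ over $B^\sigma=k[h,D^{\pm1}]$, and $S=B^{S_3}$ equals $k[h,\Delta^{\pm1}]$. All homogeneous ideals of $B$ and of $S$ are principal, so finitely generated graded torsion-free modules over these rings are graded free. The quotient $B/h=k[w^{\pm1}]$ is a graded field.

A vector bundle on $\MM_k$ is now a finitely generated graded torsion-free $B$-module $E$ with a semilinear $S_3$-action. The bundle $\PP=f_*f^*\OO$ is $B\tensor k[S_3/\langle\tau\rangle]$. We write
\[
\Gamma=E^{S_3},\qquad E^\circ=B\tensor_S\Gamma,\qquad \Tr=1+\sigma+\sigma^2=(\sigma-1)^2 .
\]
Since $B[h^{-1}]$ is Galois over $S[h^{-1}]$, the map $E^\circ\to E$ is injective and becomes an isomorphism after inverting $h$. Since $D$ is a unit with $\tau D=-D$, we have $E^\sigma=B^\sigma\tensor_S\Gamma\subset E^\circ$.

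\begin{lemma}\label{conductor}
We always have $h^2E\subset E^\circ$. Moreover, $hE\subset E^\circ$ if and only if $\Tr(E)\subset hE$.
\end{lemma}
\begin{proof}
The traces of $1,w,w^2,w^3,w^4$ are $0,0,-h^2,0,-h^4$. Write $m\in E$ as $m_0+wm_1+w^2m_2$ with $m_i\in E^\sigma[h^{-1}]$. Then
\[
h^2m_2=-\Tr(m),\qquad h^2m_1=-\Tr(wm),\qquad h^2m_0=h^2\Tr(m)-\Tr(w^2m).
\]
So $h^2m_i\in E^\sigma$, and even $hm_i\in E^\sigma$ if $\Tr(E)\subset hE$. Conversely, $\Tr(B)\subset h^2B$ gives $\Tr(h^{-1}E^\circ)\subset hE^\circ$.
\end{proof}

\begin{lemma}\label{modh}
If a morphism $\varphi\colon E\to E'$ is an isomorphism modulo $h$, then $E\cong E'$.
\end{lemma}
\begin{proof}
The map $\varphi$ is injective, and $h$ is injective on its cokernel. The module $\Gamma'/\varphi\Gamma$ embeds into this cokernel, so $\Gamma/h^2\to\Gamma'/h^2$ is injective. Both sides are free of the same rank over $S/h^2$, which has finite graded length. Hence this map is bijective.

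Choose homogeneous bases of $\Gamma$ and $\Gamma'$ in degrees $0,\dots,11$ for which the matrix of $\varphi$ is the identity modulo $h$. Its diagonal entries lie in $S_0=k[h^6/\Delta]$, so they are $1$ modulo $h^2$. Thus the matrix is congruent modulo $h^2$ to a product of homogeneous elementary matrices. This product is an isomorphism $\psi\colon\Gamma\to\Gamma'$, which we extend to $E[h^{-1}]\to E'[h^{-1}]$.

Lemma \ref{conductor} gives $(\psi-\varphi)(E)\subset E'^\circ=\psi(E^\circ)$. Therefore
\[
\psi(E)=\varphi(E)+E'^\circ=E',
\]
where the last equality holds because $E'=\varphi(E)+h^2E'$.
\end{proof}

\subsection{The Classification}

\begin{lemma}\label{reject}
If $\Tr(E)\not\subset hE$, then $E$ has a direct summand $\PP\tensor\omega^i$.
\end{lemma}
\begin{proof}
Choose a homogeneous $m\in E$ with $\Tr(m)\notin hE$. We may assume $\tau m=\pm m$, and then $\tau m=m$ after multiplying by $D$ if necessary. Modulo $h$, the operator $\sigma$ is linear, $(\sigma-1)^3=0$ and $(\sigma-1)^2m\neq0$. So $m$ defines a morphism $\PP\tensor\omega^i\to E$ that is injective modulo $h$.

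Let $E'\subset E$ be the saturation of its image. Then $E/E'$ is a vector bundle, and $E'\cong\PP\tensor\omega^i$ by Lemma \ref{modh}. The group $\Ext^1(E/E',E')$ is the first cohomology of a vector bundle on $\MM_0(2)_k=[\Spec B/(\langle\tau\rangle\times\G_m)]$. It vanishes because $2$ is invertible.
\end{proof}

\begin{prop}\label{subspaces}
There is an additive bijection between the isomorphism classes of bundles with $\Tr(E)\subset hE$ and the isomorphism classes of quadruples $(V_0,\dots,V_3)$, where each $V_i$ is a finite-dimensional vector space with an ordered triple of subspaces that together span it. The rank of $E$ is the sum of the dimensions of the twelve subspaces.
\end{prop}
\begin{proof}
By Lemma \ref{conductor}, these are the bundles with $E^\circ\subset E\subset h^{-1}E^\circ$. Put $W=\Gamma/h\Gamma$. Then $E$ is determined by $\Gamma$ and the graded $S_3$-stable submodule
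\[
U=hE/hE^\circ\subset k[w^{\pm1}]\tensor_{k[\Delta^{\pm1}]}W .
\]
Conversely, any graded free $\Gamma$ and any such $U$ define a bundle. Its invariants are equal to $\Gamma$ if and only if $U\cap W=0$. Every graded isomorphism between two modules $W$ lifts to the modules $\Gamma$. So the bundles in question are classified by the data $(W,U)$ with $U\cap W=0$.

The element $\sigma$ acts trivially on $k[w^{\pm1}]\tensor W$, and $\tau$ acts by $w\mapsto-w$. Thus $U$ is generated by $U^\tau$, which is an arbitrary graded $k[w^{\pm2}]$-submodule of $k[w^{\pm2}]\tensor W$. As $w^2$ has degree $4$ and $\Delta\equiv w^6$, this amounts to four subspaces
\[
U_i\subset W_i\oplus w^{-2}W_{i+4}\oplus w^{-4}W_{i+8},\qquad i=0,1,2,3 .
\]
The condition $U\cap W=0$ says that $U_i$ meets each of the three summands trivially. Let $V_i$ be the quotient by $U_i$, with the images of the three summands as subspaces.
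\end{proof}

\begin{proof}[Proof of Theorem B]
By the solution of the three subspace problem (Gabriel's theorem for $D_4$), there are eight indecomposable spaces spanned by three subspaces. Seven of them are $k$, with at least one of the subspaces nonzero. The eighth is $k^2$ with three distinct lines. They give the ranks $1,1,1,2,2,2,3,3$. So Proposition \ref{subspaces} yields $32$ indecomposable bundles: twelve of rank $1$, twelve of rank $2$ and eight of rank $3$.

By Lemma \ref{reject}, every other indecomposable bundle is a twist of $\PP$. These twists are indecomposable and do not satisfy $\Tr(E)\subset hE$, because $\sigma$ acts on $\PP/h$ with a single Jordan block of size $3$. The $\tau$-invariant unit $w^2$ shows $\PP\tensor\omega^4\cong\PP$. The twists with $i=0,1,2,3$ have different determinants. This gives $36$ bundles in total.

It remains to prove uniqueness. The multiplicity of $\PP\tensor\omega^i$ in $E$ is the dimension of the degree $-i$ part of $\Tr(E/hE)^\tau$. These summands can be cancelled after $j$-adic completion, where the Krull--Remak--Schmidt theorem holds. An isomorphism between completions is congruent modulo $j=h^6/\Delta$ to a morphism of bundles, so they can be cancelled before completion as well, by Lemma \ref{modh}. For the remaining summands, uniqueness follows from Proposition \ref{subspaces}.
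\end{proof}

\section{Wild Families of Vector Bundles}\label{wildsec}

Throughout this section, $R$ is a noetherian local ring with maximal ideal $\m$ and residue field $k$. Our method is to encode a presentation of an object of finite length in a vector bundle.

We will use the following consequence of Definition \ref{wild}. Suppose that a full subcategory of $\Ac$ has a full additive functor to a wild category, and that every object of the latter has a preimage of linearly bounded size. Then $\Ac$ is wild.

\begin{lemma}\label{sources}
The following categories are wild:
\begin{enumerate}
\item diagrams $a,b\colon V_0\to V_1$, $c\colon V_0\to V_2$ of finite-dimensional $k$-vector spaces;
\item pairs over $k[s,t]/(s,t)^2$;
\item pairs over a commutative local uniserial ring of length at least $7$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (1) and (2) follow from a well-known construction. For a $k\langle X,Y\rangle$-module $V$, define $b$ on $V^2$ by $b(v,v')=(Xv',v+Yv')$. The linear maps $V^2\to V'^2$ that commute with $b$ and send $V\oplus0$ into $V'\oplus0$ are exactly the maps $g\oplus g$ for module homomorphisms $g$.

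For (1), take $V_0=V_1=V^2$ and $a=1$, and let $c$ be the second projection. For (2), take $N=V^2\oplus V^2$, let $s$ and $t$ map the first summand to the second by $1$ and by $b$, and let $N'$ be $V\oplus0$ inside the second summand. A morphism of such pairs induces a map on $N/sN=V^2$ of the form above, and every map of this form occurs.

Part (3) is \cite[Theorem 2]{RS06}. There a full subcategory of pairs, modulo an ideal, is shown to be equivalent to the finite-dimensional $k\langle X,Y\rangle$-modules. As noted after the proof of that theorem, $V$ corresponds to a pair in which $N$ has length $25\dim V$.
\end{proof}

\subsection{Residue Characteristic 2}

\begin{prop}\label{wild2}
If $k$ has characteristic $2$, the vector bundles on $\MM_R$ are wild.
\end{prop}
\begin{proof}
Let $\Ac$ be the category of even coherent sheaves on $\MM_k$ supported at the supersingular point. We first show that $\Ac$ is wild.

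Let $S_i$, $i\in\Z/3$, be the restriction of $\omega^i$ to the vanishing locus of the Hasse invariant. The supersingular curve over $\bar k$ has automorphism group $SL_2(\F_3)$, with quotient $A_4$ by $\pm1$. Over $\bar k$, the category $\Ac$ therefore becomes the category of $\bar k[\![u]\!]$-modules of finite length with a semilinear $A_4$-action, and the $S_i$ become the three characters of $A_4$.

For both nontrivial characters $\chi$ we have $H^1(A_4;\chi)\neq0$. This gives a non-split extension of $S_0$ by $\chi$ on which $u$ acts as zero. The module $\bar k[\![u]\!]/u^2$ is an extension of $S_0$ by $S_{-1}$, because the Hasse invariant has weight one and a simple zero. On it, $u$ does not act as zero. Since $\Hom$ and $\Ext^1$ commute with field extensions, we conclude over $k$ that
\[
\dim\Hom(S_i,S_l)=\delta_{il},\qquad\dim\Ext^1_\Ac(S_0,S_2)\geq2,\qquad\dim\Ext^1_\Ac(S_0,S_1)\geq1 .
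\]
Fix two independent classes in $\Ext^1_\Ac(S_0,S_2)$ and a nonzero class in $\Ext^1_\Ac(S_0,S_1)$. Then every diagram as in Lemma \ref{sources}(1) defines an extension of $S_0\tensor V_0$ by $(S_2\tensor V_1)\oplus(S_1\tensor V_2)$. A morphism between two such extensions preserves the subobjects and induces a morphism of diagrams. Every morphism of diagrams arises in this way. So $\Ac$ is wild.

We now pass to vector bundles. Let $\Spec B\to\MM_R$ be the $GL_2(\F_3)$-torsor of level $3$ structures. Coherent sheaves on $\MM_R$ are finitely generated modules over the skew group ring $\Lambda=B\rtimes GL_2(\F_3)$, and vector bundles are those that are projective over $B$. The automorphism $[-1]$ acts by the central element $z=-1\in GL_2(\F_3)$, which fixes $B$. As $\Lambda$ is free over the group ring $B[\langle z\rangle]$, every finitely generated free $\Lambda$-module $P$ sits in an exact sequence of vector bundles
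\[
0\to P^+\xrightarrow{1+z}P\to P^-\to0,\qquad P^\pm=P/(1\mp z)P .
\]

For $N\in\Ac$, choose a free presentation $P_1\xrightarrow{g}P_0\to N\to0$ over $\Lambda$. By the horseshoe lemma, its ranks can be bounded linearly in the length of $N$. Push out the sequence for $P_1$ along $g^+\colon P_1^+\to P_0^+$. This gives a vector bundle $E_N$ with
\[
0\to P_0^+\to E_N\to P_1^-\to0,\qquad (1+z)E_N=g^+(P_1^+)+2P_0^+ .
\]
Since $N$ is killed by $2$ and by $1-z$, we obtain an exact sequence
\[
0\to N\to E_N/(1+z)E_N\to P_1^-\to0 .
\]
The ring $B$ is smooth of relative dimension one over $R$, so it has positive depth at every maximal ideal. Hence $P_1^-$ has no nonzero submodule of finite length, and $N$ is the largest submodule of finite length in $E_N/(1+z)E_N$.

This description defines a functor to $\Ac$ on the full subcategory of all bundles $E_N$. It is full, because morphisms in $\Ac$ lift to presentations and hence to the pushouts.
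\end{proof}

\subsection{Residue Characteristic 3}

Suppose that $k$ has characteristic $3$, and put $\bar R=R/3$. The elliptic curve $y^2=x^3-x$ over $\bar R$ has the automorphism $\sigma\colon x\mapsto x+1$. For a vector bundle $\EE$ on $\MM_R$, let $\EE_0$ be its fiber at this curve. It is a free $\bar R$-module with an action of $\sigma$.

\begin{prop}\label{wild3}
If $k$ has characteristic $3$ and $\bar R$ has positive depth, the vector bundles on $\MM_R$ are wild.
\end{prop}
\begin{proof}
Either $\bar R$ is a discrete valuation ring, or its embedding dimension is at least two. So it has a quotient that is uniserial of length $7$ or isomorphic to $k[s,t]/(s,t)^2$. By Lemma \ref{sources}, the pairs of finite length over $\bar R$ are wild.

Given such a pair $(N'\subset N)$, choose free $R$-modules with minimal surjections
\[
F_2\to N,\qquad F_1\to\ker(F_2\to N/N'),\qquad F_0\to\ker(F_1\to N').
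\]
Their ranks are bounded linearly in the length of $N$. The maps $F_0\to F_1\to F_2$ define an operator $\xi$ on $F=F_0\oplus F_1\oplus F_2$. It satisfies $\xi^3=0$, $N=F_2/\xi^2F_0$ and $N'=\xi F_1/\xi^2F_0$.

As $2$ is invertible, the equations $y^2=x^3+a_2x^2+a_4x+a_6$ present $\MM_R$ as a quotient by the group $\G_a\rtimes\G_m$ of substitutions $(x,y)\mapsto(u^2x+r,u^3y)$. Let $r\in\G_a$ act on $F$ by $1+r\xi+\frac12r^2\xi^2$. Let $\G_m$ act on $F_i$ with weight $\pm2i$, the sign being dictated by the semidirect product. This representation defines a vector bundle $\EE$ with $\EE_0=F/3F$. On this fiber $\sigma-1=\pm\xi+\frac12\xi^2$, so that
\[
\EE_0/(\sigma-1)^2\EE_0=F_0/3F_0\oplus F_1/3F_1\oplus N .
\]

Since $\bar R$ has positive depth, $N$ is the largest submodule of finite length in this module. The image of $\sigma-1$ equals the image of $\xi$, and it intersects $N$ in $N'$. This recovers the pair functorially from $\EE$. The functor is full, because morphisms of pairs lift successively to $F_2$, $F_1$ and $F_0$.
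\end{proof}

\section{Representation Type and Iterated Extensions of Line Bundles}\label{final}

\begin{proof}[Proof of Theorem C]
First let $R$ be a discrete valuation ring of characteristic zero, and let $v>0$ be the valuation of $1728=2^6\cdot3^3$. By Proposition \ref{modules} and Theorem \ref{monoid}, the even bundles have the same classification, including ranks, as the objects of $\CC(R,\pi^v)$.

\emph{The case $v=3$.} This means that $3$ is a uniformizer. By Corollary \ref{count} there are $14$ indecomposable even bundles, and hence $28$ indecomposable bundles. It remains to see that the $28$ listed bundles are indecomposable and pairwise non-isomorphic.

By \cite[Section 4.3]{Mei15} there is an exact sequence
\begin{equation}\label{sequence}
0\to\OO\to f_*f^*\OO\to E_\alpha\tensor\omega^{-2}\to0 .
\end{equation}
So $\sigma$ acts with a single Jordan block on the fibers of $f_*f^*\OO$ and $E_\alpha$ at $y^2=x^3-x$ over $k$, and both bundles are indecomposable. The four twists of $f_*f^*\OO$ have different determinants. The twelve twists of $E_\alpha$ are different because $\Ext^1(\omega^i,E_\alpha)\neq0$ exactly for $i\equiv-4\bmod12$, by \cite[Section 4.2]{Mei15} and flat base change.

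\emph{The case $v=6$.} This means that $3$ has valuation $2$ or that $2$ is a uniformizer. Theorem \ref{tubular} gives the bijection with bundles on the weighted projective line, and Corollary \ref{count} shows that there are infinitely many.

For algebraically closed $k$ we use the classification in type $(2,3,6)$ from \cite{GL87,LM93}. Every indecomposable bundle is semistable. For each slope $a/b$, the semistable bundles form a category equivalent to that of the sheaves of finite length. The stable bundles corresponding to the $p_\lambda$ simple sheaves at $\lambda$ have rank $6b/p_\lambda$. An indecomposable sheaf of finite length is determined by its support $\lambda$, its socle $i\in\Z/p_\lambda$ and its length $\ell$. This gives the list in (2).

\emph{The case $v\geq7$.} By Theorem A, the functor $\Psi$ is full, and every pair comes from a bundle of rank at most three times the length of $N$. So the bundles are wild by Lemma \ref{sources}(3).

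Now let $R$ be any regular local ring as in the theorem. If $k$ has characteristic $2$, Proposition \ref{wild2} applies. Suppose $k$ has characteristic $3$. Fields are covered by Theorem B, and discrete valuation rings of characteristic zero by the cases above. For all other $R$, the ring $R/3$ is Cohen--Macaulay of positive dimension, and Proposition \ref{wild3} applies.

Finally, consider $\MM_\Z$. A bundle on $\MM_{\Z_{(2)}}$ extends to a reflexive sheaf on $\MM_\Z$, which is a vector bundle. A morphism extends after multiplication by an odd integer, and this multiplication does not change its image among $\F_2\langle X,Y\rangle$-modules. So wildness passes from $\Z_{(2)}$ to $\Z$.
\end{proof}

\begin{proof}[Proof of Corollary D]
If $2$ is invertible and $3$ has valuation at most $1$, the claim follows from Theorem \ref{Meier}(1), Theorem C(1) and the sequence \eqref{sequence}. In the other cases we construct a bundle without a line subbundle.

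Suppose that $3\in\pi^2R$. Let $N=R[s]/(s^2+3/\pi^2)$ and $\zeta=(\pi s-1)/2$, a third root of unity. Let $S_3$ act on $N$ through multiplication by $\zeta$ and through $s\mapsto-s$. Twisting by the torsor $\MM(2)_R\to\MM_R$ gives a bundle $\EE$ of rank $2$. The automorphism $\sigma$ of $y^2=x^3-x$ over $R/3$ permutes the points of order $2$ cyclically. So it acts on $\EE_0=N/3N$ by $\zeta^{\pm1}$, while it acts trivially on $\omega$.

A subbundle $\omega^i\subset\EE$ would thus give an element $n\notin\pi N$ with $(\zeta-1)n\in3N$. But $\zeta-1$ is $\pi s$ times a unit, and $3=-(\pi s)^2$. Hence $n\in\pi sN$, a contradiction.

Suppose that $2$ is not invertible. Let $GL_2(\F_3)$ act on $R^3$ through $PGL_2(\F_3)\cong S_4$, the rotation group of the cube. The torsor of level $3$ structures gives a bundle $\EE$ of rank $3$. The quaternion group $Q_8\subset SL_2(\F_3)$ acts on $R^3$ by the sum of its three nontrivial characters with values $\pm1$.

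Let $B$ be the universal deformation ring of the supersingular curve over the completed strict henselization of $R$. It is a local ring with an action of $Q_8$. One component of a subbundle $\omega^i\subset\EE$ would therefore be a $Q_8$-equivariant isomorphism $\omega^i\cong B\tensor\chi$ over $B$, for one of these characters $\chi$.

Let $\gamma\in Q_8$ have order $4$. By Deuring's lifting theorem, the curve lifts to characteristic zero together with $\gamma$. So $\gamma$ fixes a point of $\Spec B$ of characteristic zero, where it acts on $\omega$ by $\pm\sqrt{-1}$. Hence $\chi(\gamma)=(\pm\sqrt{-1})^i$. It follows that $i$ is even and that $\chi(\gamma)=(-1)^{i/2}$ for all $\gamma$ of order $4$. But $\chi$ takes both values $\pm1$ on these elements.
\end{proof}

\appendix
\section{Pairs and Weighted Projective Lines}

In this appendix, $R$ is an arbitrary discrete valuation ring with uniformizer $\pi$ and residue field $k$, and $2\leq v\leq6$. We describe $\CC(R,\pi^v)$ by restricting to the exceptional curve of a weighted blow-up. The method is that of Kahn \cite{Kah89}, combined with elementary modifications as in Langton \cite{Lan75}. As explained in the introduction, the comparison of pairs over $\Z/p^6$ and $\F_p[T]/T^6$ that it implies is due to Schlegel \cite{Sch26}.

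Let $L$ be the abelian group generated by $\vec x,\vec y,\vec z$ with $3\vec x=2\vec y=v\vec z=:\vec c$. Let $G$ be the diagonalizable group with character group $L$. The weighted projective line of type $(2,3,v)$ is
\[
\X=[(\Spec k[x,y,z]/(y^2-x^3+z^v)\setminus\{0\})/G].
\]
We use the following basic facts from \cite{GL87}, which hold over any field. Torsion-free coherent sheaves on $\X$ are vector bundles. Every vector bundle has a filtration by line bundles $\OO(\vec l)$, $\vec l\in L$, and a Harder--Narasimhan filtration. Serre duality reads
\[
\Ext^1(F,F')\cong\Hom(F',F(\vec\omega))^\vee,\qquad \vec\omega=\vec c-\vec x-\vec y-\vec z .
\]
We scale degrees so that $\deg\vec z=1$. Then $\deg\vec\omega=v/6-1\leq0$. The \emph{slopes} of a bundle are those of its Harder--Narasimhan quotients, and the bundle is \emph{normalized} if they lie in $[0,1)$.

Consider the $L$-graded ring
\[
\widetilde A=R[x,y,z,t]/(y^2-x^3+z^v,\;tz-\pi),\qquad|t|=-\vec z,
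\]
and the stack $\YY=[(\Spec\widetilde A\setminus V(x,z))/G]$. The function $j=x^3t^v$ maps $\YY$ to $\Spec R[j]$. The element $t$ is not a zero divisor. It cuts out a Cartier divisor $C\cong\X$ with $\OO(-C)=\OO(\vec z)$. As a set, $C$ is the fiber over $s=(\pi,j)$.

On the complement of $C$ we can set $t=1$, which reduces the grading to $L/\Z\vec z\cong\Z/6$. By Lemma \ref{punctured}, the vector bundles on $\YY\setminus C$ then form the category $\CC(R,\pi^v)$.

\begin{lemma}\label{Serre}
The map $\YY\to\Spec R[j]$ is closed. For every coherent sheaf $\FF$ on $\YY$ we have $H^2(\YY;\FF)=0$, and $H^1(\YY;\FF(m\vec c))=0$ for $m\gg0$.
\end{lemma}
\begin{proof}
The sections $x^3$ and $z^v$ define a map $\rho\colon\YY\to\mathbb{P}^1_{R[j]}$ with $\rho^*\OO(1)=\OO(\vec c)$. The degree zero part of $\widetilde A[z^{-1}]$ is generated over $R$ by $x^3/z^v$. That of $\widetilde A[x^{-1}]$ is generated by $z^v/x^3$ and $j$. Locally on the target, $\rho$ is therefore the map from the quotient of an affine scheme by $G$ to the spectrum of its invariants, followed by a closed immersion. So $\rho$ is closed, and $\rho_*$ is exact and preserves coherence. The claims follow from the corresponding ones for $\mathbb{P}^1_{R[j]}$.
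\end{proof}

Call a vector bundle on $\YY$ \emph{normalized} if its restriction to $C$ is.

\begin{lemma}\label{extend}
Restriction to $\YY\setminus C$ is an equivalence from the normalized bundles on $\YY$ to $\CC(R,\pi^v)$.
\end{lemma}
\begin{proof}
Given a bundle on $\YY\setminus C$, let $\FF$ be the double dual of a coherent extension. The sheaf $\FF|_C$ embeds into the dual of $\FF^\vee|_C$. So it is torsion-free, and hence locally free. As $t$ is injective on $\FF$, the sheaf $\FF$ is locally free as well.

After twisting by a large multiple of $C$, all slopes of $\FF|_C$ are less than $1$. Suppose that the last Harder--Narasimhan quotient $F$ of $\FF|_C$ has negative slope. Then $\FF'=\ker(\FF\to F)$ is a vector bundle, and there is an exact sequence
\[
0\to F(\vec z)\to\FF'|_C\to\ker(\FF|_C\to F)\to0 .
\]
The slopes of $\FF'|_C$ are still less than $1$, and the degree has grown by $\rk F$. The degree is bounded by the rank, so after finitely many such steps we reach a normalized extension.

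Now let $\FF$ and $\FF'$ be normalized. A morphism between them on $\YY\setminus C$ extends uniquely to $\FF\to\FF'(mC)$, with $m\geq0$ minimal. If $m\geq1$, it induces a nonzero map $\FF|_C\to\FF'|_C(-m\vec z)$. This is impossible, as the slopes of the source are non-negative and those of the target are negative.
\end{proof}

\begin{thm}\label{tubular}
Restricting the normalized extension to $C$ gives an additive, rank-preserving bijection from the isomorphism classes in $\CC(R,\pi^v)$ to the isomorphism classes of normalized vector bundles on $\X$.
\end{thm}
\begin{proof}
The line bundles $\OO(\vec l)$ lift from $C$ to $\YY$. Extension classes between vector bundles lift as well, because $H^2$ vanishes on $\YY$. So every vector bundle on $C$ lifts, which proves surjectivity.

For injectivity, let $\FF$ and $\FF'$ be normalized, with restrictions $F$ and $F'$. Put $\HH=\FF^\vee\tensor\FF'$. For $n\geq1$ we have an exact sequence
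\[
H^1(\YY;\HH(-(n+1)C))\to H^1(\YY;\HH(-nC))\to\Ext^1(F,F'(n\vec z)).
\]
The last term is dual to $\Hom(F'(n\vec z),F(\vec\omega))$. This group vanishes, since the slopes of the source are at least $1$ and those of the target are less than $1$. The middle term vanishes when $n$ is a large multiple of $v$, by Lemma \ref{Serre}. Descending induction gives $H^1(\YY;\HH(-C))=0$.

Hence an isomorphism $F\to F'$ lifts to a morphism $\varphi\colon\FF\to\FF'$. The locus where $\varphi$ is not invertible is closed and disjoint from $C$. Its image in $\Spec R[j]$ is closed and misses $s$. So the two objects of $\CC(R,\pi^v)$ are isomorphic over a punctured neighborhood of $s$. Being projective over $R[j]$, they then have isomorphic localizations at $s$. By Corollary \ref{local} they are isomorphic.
\end{proof}

\begin{cor}\label{count}
The indecomposable pairs over $R/\pi^v$ are in bijection with those over $k[T]/T^v$. The category $\CC(R,\pi^v)$ has $14$ indecomposable objects if $v=3$, and infinitely many if $v=6$.
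\end{cor}
\begin{proof}
Apply Theorems \ref{monoid} and \ref{tubular} to both $R$ and $k[\![T]\!]$. In both cases the trivial modules correspond to the same four line bundles on $\X$. Over any field $k$, there are ten indecomposable pairs over $k[T]/T^3$ and infinitely many over $k[T]/T^6$, by \cite[(0.1) and (0.5)]{RS08}.
\end{proof}

\end{document}
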